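\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\interior}{int}

\title{Distance $k$-sectors are unique for separated sites,\\ but not for all disjoint sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imai, Kawamura, Matou\v sek, Reem and Tokuyama proved that any two disjoint nonempty closed sets in Euclidean space have a distance $k$-sector, and conjectured that it is unique. We settle this conjecture. If the two sets are at positive distance, in particular if one of them is bounded, then the $k$-sector is unique for every $k$ and in every dimension. The same holds in Hilbert spaces and in Alexandrov spaces with curvature bounded below. For merely disjoint sets the conjecture is false: for every $k\ge3$ we construct two disjoint closed discrete subsets of the Euclidean plane with more than one $k$-sector.
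\end{abstract}

\section{Introduction}

Let $X$ be a metric space. We write $|xy|$ for the distance between two points, and $d(x,A)$, $d(A,B)$ for the usual infima of distances. The space is \emph{geodesic} if any two points $x,y$ are joined by a segment $[x,y]$, that is, an isometric image of an interval. It is \emph{proper} if closed balls are compact.

Let $P,Q\subseteq X$ be disjoint nonempty closed sets, called \emph{sites}, and let $k\ge2$. A \emph{(distance) $k$-sector} of $P$ and $Q$ is a tuple $(C_1,\dots,C_{k-1})$ of nonempty sets such that
\[
C_i=\{x\in X: d(x,C_{i-1})=d(x,C_{i+1})\}\qquad(0<i<k),
\]
where $C_0=P$ and $C_k=Q$. We call the sites \emph{separated} if $d(P,Q)>0$.

\paragraph{Previous results.}
Imai, Kawamura, Matou\v sek, Reem and Tokuyama \cite{IKMRT} proved that $k$-sectors exist in every proper geodesic space. They note that for $k=3$ and separated sites, properness can be omitted by a result of Reem \cite{Reem}. They conjectured:
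\begin{quote}
\emph{The $k$-sector of any two disjoint nonempty closed sets in Euclidean space is unique.}
\end{quote}
This is trivial for $k=2$. To our knowledge, the strongest results towards it are the following.
\begin{itemize}
\item For $k=3$, uniqueness was proved for two points in the plane by Asano, Matou\v sek and Tokuyama \cite{AMT}, and for a point and a segment by Chun, Okada and Tokuyama \cite{COT}. The theorem of Kawamura, Matou\v sek and Tokuyama \cite{KMT} on zone diagrams gives it for all separated sites in $\R^d$, under any smooth and strictly convex norm.
\item For $k=4$, uniqueness was proved for two points in the Euclidean plane by Fraser, He, Kawamura, L\'opez-Ortiz, Munro and Nicholson \cite{FHKLMN}.
\end{itemize}
We know of no earlier uniqueness result for $k\ge5$, even for two points in the plane.

\paragraph{New results.}

\begin{theorem}\label{thm:A}
Let $P,Q$ be nonempty closed sets with $d(P,Q)>0$ in a geodesic space $X$, and let $k\ge2$. Then $P$ and $Q$ have a $k$-sector. They have \textbf{exactly one} $k$-sector if $X$ is
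\begin{enumerate}
\item[(a)] a convex subset of a real inner product space of any dimension, or
\item[(b)] a complete geodesic space with curvature bounded below in the sense of Alexandrov.
\end{enumerate}
\end{theorem}

In particular, the conjecture holds in $\R^d$ whenever one of the sites is bounded. Class (b) contains spheres, hyperbolic spaces, and all complete Riemannian manifolds with sectional curvature bounded below. Some geometric hypothesis is needed, since uniqueness fails for two points in the $\ell_1$ plane \cite{IKMRT}. We make no uniqueness claim for non-Euclidean norms.

The hypothesis $d(P,Q)>0$ cannot be weakened to disjointness.

\begin{theorem}\label{thm:B}
For every $k\ge3$ and $d\ge2$ there are disjoint nonempty closed sets in Euclidean $\R^d$ with at least two $k$-sectors. For $d=2$ they can be chosen to have only finitely many points in each bounded region.
\end{theorem}

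So the conjecture as stated is false for every $k\ge3$. The example for $k=3$ also shows that separation is needed in the uniqueness theorem for Euclidean zone diagrams in \cite{KMT}.

\paragraph{Methods and credit.}
The existence statement in Theorem~\ref{thm:A} is a small adaptation of \cite{IKMRT}, whose use of the Knaster--Tarski theorem goes back to Reem and Reich \cite{RR}. Uniqueness follows from a comparison principle, Theorem~\ref{thm:comp}. Its proof borrows from \cite{KMT} a way of passing from one point of disagreement to another, and the idea of a cone lemma. The strategy of enlarging a region of uniqueness step by step also appears in \cite{FHKLMN}. The difficulty for general $k$ is that a disagreement on $C_i$ can be caused by both $C_{i-1}$ and $C_{i+1}$. We handle this by an induction on $k$, which interlaces two solutions, and a maximum principle in the index $i$. The proof of Theorem~\ref{thm:B} uses Theorem~\ref{thm:A} to construct its building blocks.

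\section{Gradations and existence}

For nonempty $A,B\subseteq X$ let $\dom(A,B)=\{x:d(x,A)\le d(x,B)\}$. This set is closed, contains $A$, increases with $A$ and decreases with $B$. Throughout we use the conventions
\[
R_0=P,\qquad S_k=Q,\qquad S_0=R_k=X .
\]
Following \cite{IKMRT}, a \emph{$k$-gradation} between $P$ and $Q$ is a tuple $(R_i,S_i)_{0<i<k}$ with
\begin{equation}\label{eq:grad}
R_i=\dom(R_{i-1},S_{i+1}),\qquad S_i=\dom(S_{i+1},R_{i-1})\qquad(0<i<k).
\end{equation}
Its \emph{reversal} $(S_{k-i},R_{k-i})_i$ is a $k$-gradation between $Q$ and $P$.

\begin{lemma}\label{lem:barrier}
Let $A_0=P$ and $A_1,\dots,A_{k-1}\supseteq P$. Define $B_k=Q$ and $B_i=\dom(B_{i+1},A_{i-1})$ for $i=k-1,\dots,1$. If $A_i\subseteq\dom(A_{i-1},B_{i+1})$ for $0<i<k$, then there is a $k$-gradation with $R_i\supseteq A_i$ and $S_i\subseteq B_i$ for $0<i<k$. In particular, taking all $A_i=P$, a $k$-gradation always exists.
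\end{lemma}

\begin{proof}
Consider the tuples with $A_i\subseteq R_i$ and $Q\subseteq S_i\subseteq B_i$, ordered by inclusion of the $R_i$ and reverse inclusion of the $S_i$. They form a complete lattice. By the hypothesis, the right-hand sides of \eqref{eq:grad} define a monotone map of this lattice into itself. By the Knaster--Tarski theorem \cite{Tarski}, such a map has a fixed point.
\end{proof}

From now on $X$ is geodesic. A \emph{chain} is a tuple of closed sets $(R_i,S_i)_{0\le i\le k}$, subject to our conventions, such that $R_i\cup S_i=X$, the $R_i$ increase and the $S_i$ decrease. Put $C_i=R_i\cap S_i$. By connectedness, every segment from $R_i$ to $S_i$ meets $C_i$. Hence $C_i\ne\emptyset$ and
\begin{equation}\label{eq:cross}
d(x,R_i)=d(x,C_i)\ \text{ for }x\in S_i,\qquad d(x,S_i)=d(x,C_i)\ \text{ for }x\in R_i .
\end{equation}
The chain is \emph{balanced} if $d(x,C_{i-1})=d(x,C_{i+1})$ whenever $x\in C_i$ and $0<i<k$. We then define the \emph{radius} of such a point by
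\[
r_i(x)=d(x,R_{i-1})=d(x,C_{i-1})=d(x,C_{i+1})=d(x,S_{i+1}).
\]
By \eqref{eq:grad} and \eqref{eq:cross}, every gradation is a balanced chain.

\begin{lemma}\label{lem:sep}
In a balanced chain, let $p\in R_i$ and $q\in S_{i+1}$, where $0\le i<k$. Then every segment $[p,q]$ contains a point $c$ with $d(c,P)+d(c,Q)\le k|pq|$. Consequently $R_i\cap S_{i+1}=\emptyset$, $d(R_i,S_{i+1})\ge d(P,Q)/k$, and all radii are at least $d(P,Q)/k$.
\end{lemma}

\begin{proof}
We claim that $d(x,P)\le j\,r_j(x)$ for $x\in C_j$, $0<j<k$. This is clear for $j=1$. For $j>1$ and $z\in C_{j-1}$ we have $r_{j-1}(z)\le|xz|$. So by induction $d(x,P)\le|xz|+(j-1)|xz|$, and we take the infimum over $z$. Symmetrically, $d(x,Q)\le(k-j)r_j(x)$.

Now let $j=\max\{i,1\}$. The segment $[p,q]$ contains a point $c\in C_j$. We have $r_j(c)\le|cq|$ if $i\ge1$, and $r_j(c)\le|cp|$ if $i=0$. The lemma follows.
\end{proof}

The next lemma is due to \cite{IKMRT} for proper spaces.

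\begin{lemma}\label{lem:bij}
If $d(P,Q)>0$ or $X$ is proper, then $(R_i,S_i)_i\mapsto(R_i\cap S_i)_i$ is a bijection from $k$-gradations to $k$-sectors.
\end{lemma}

\begin{proof}
We first show that every balanced chain satisfies, for $0<i<k$,
\begin{equation}\label{eq:same}
\dom(R_{i-1},S_{i+1})=\dom(C_{i-1},C_{i+1}),\qquad \dom(S_{i+1},R_{i-1})=\dom(C_{i+1},C_{i-1}).
\end{equation}
Outside $R_{i-1}\cup S_{i+1}$ the relevant distance functions agree, by \eqref{eq:cross}. Let $x\in R_{i-1}$. By Lemma~\ref{lem:sep}, $d(x,R_{i-1})<d(x,S_{i+1})$. By the same lemma, a segment from $x$ to any $y\in C_{i+1}$ meets $C_{i-1}$ at a point $c\ne y$ with $|cy|\ge d(P,Q)/k$. Thus $d(x,C_{i-1})<d(x,C_{i+1})$; in the proper case, take $y$ nearest to $x$. The case $x\in S_{i+1}$ is symmetric. This proves \eqref{eq:same}. It follows that a gradation yields a $k$-sector and is determined by it.

Conversely, let $(C_i)_i$ be a $k$-sector. Its sets are closed, so a point lying in two of three consecutive sets among $C_0,\dots,C_k$ lies in the third. It then lies in all of them, which is impossible since $P\cap Q=\emptyset$. So any three consecutive sets are pairwise disjoint.

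Put $R_i=\dom(C_{i-1},C_{i+1})$ and $S_i=\dom(C_{i+1},C_{i-1})$ for $0<i<k$, so that $C_i=R_i\cap S_i$. For $0\le i<k$ we have $R_i\cap C_{i+1}=S_{i+1}\cap C_i=\emptyset$. Hence $R_i\cap S_{i+1}=X\setminus(S_i\cup R_{i+1})$. This set is open and closed and misses $C_i$, so it is empty. Therefore $R_i\subseteq R_{i+1}$ and $S_{i+1}\subseteq S_i$. We have obtained a balanced chain, and by \eqref{eq:same} it is a gradation.
\end{proof}

Lemmas \ref{lem:barrier} and \ref{lem:bij} prove the existence statement of Theorem~\ref{thm:A}.

\section{The geometric input}

In this section and the next, $X$ belongs to class (a) or (b) of Theorem~\ref{thm:A}. Any two nondegenerate segments $[x,y]$ and $[x,z]$ then form an angle $\theta\in[0,\pi]$ at $x$. We use only three properties of angles. The first is:
\begin{enumerate}
\item[(H1)] If $x$ is an interior point of a segment, then the angles between $[x,y]$ and the two halves of that segment sum to at most $\pi$.
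\end{enumerate}
Moreover, for all $0<s<T$ there is a constant $L$ such that, if $a=|xy|\in[s,T]$, $m\in[x,z]$ and $h=|xm|\le T$, then
\begin{enumerate}
\item[(H2)] $|ym|\le|a-h|+L\theta$,
\item[(H3)] $|ym|\le a-h\cos\theta+Lh^2$.
\end{enumerate}

In class (a), (H1) is clear and $|ym|\le|a-h|+T\theta$. Also, by the law of cosines,
\[
|ym|\le\frac{a^2+|ym|^2}{2a}=a-h\cos\theta+\frac{h^2}{2a}.
\]

In class (b), rescale so that the curvature is at least $-1$. We use two standard facts (see \cite[Chapter~8]{AKP} or \cite{BGP}). One is (H1). The other is the hinge comparison theorem: $|ym|\le c$, where $c$ is the third side of the hyperbolic triangle with sides $a,h$ enclosing the angle $\theta$. Thus
\[
\cosh c=\cosh a\cosh h-\sinh a\sinh h\cos\theta .
\]
Walking along a circular arc and then radially gives $c\le|a-h|+\theta\sinh T$, which proves (H2). By convexity $\cosh c\ge\cosh a+(c-a)\sinh a$. Hence $c\le a-\sinh h\cos\theta+(\cosh h-1)\coth a$, which proves (H3).

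The following lemma plays the role of the cone lemma of \cite{KMT}.

\begin{lemma}\label{lem:cone}
For all $0<\sigma<T$ there is $\kappa\in(0,1]$ with the following property. Suppose that $Y\ne\emptyset$, $|pz|\le T$, $d(z,Y)\ge\sigma$, and $d(p,Y)\ge|pz|-\eta$ with $0\le\eta\le\sigma/2$. Then every point $m$ of a segment $[p,z]$ satisfies
\[
d(m,Y)\ge|mz|+\kappa|pm|-\eta .
\]
\end{lemma}

\begin{proof}
It suffices to treat $Y=\{y\}$. Put $f(m)=|my|-|mz|$. We have $f(p)\ge-\eta$, and by the triangle inequality $f$ is nondecreasing as $m$ moves from $p$ to $z$. Let $L$ be the constant for the range $[\sigma/4,2T]$, and let $h=|pm|>0$.

If $f(m)>\sigma/2$, then $f(m)\ge\sigma h/(2T)$. Otherwise $|f(m)|\le\sigma/2$. Since $|my|+|mz|\ge\sigma$, both $|my|$ and $|mz|$ then lie in $[\sigma/4,2T]$. Let $\theta$ be the angle between $[m,z]$ and a segment $[m,y]$. By (H2), $\sigma\le|yz|\le\sigma/2+L\theta$. So $1-\cos\theta\ge2\gamma$ for a constant $\gamma\in(0,\sigma/(2T)]$ depending only on $\sigma,T,L$. By (H1) and (H3), $|py|\le|my|+h\cos\theta+Lh^2$. As $|pz|=|mz|+h$, we get $f(m)\ge f(p)+h(2\gamma-Lh)$.

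In both cases $f(m)\ge\gamma h-\eta$ provided that $h\le h_0:=\min\{T,\gamma/L\}$. By monotonicity of $f$, the constant $\kappa=\gamma h_0/T$ works for all $h$.
\end{proof}

\section{The comparison principle}

\begin{theorem}\label{thm:comp}
Let $(R_i,S_i)_i$ be a $k$-gradation between separated sites $P,Q$, and let $(R_i',S_i')_i$ be a $k$-gradation between separated sites $P',Q'$. If $P'\subseteq P$ and $Q\subseteq Q'$, then $R_i'\subseteq R_i$ and $S_i\subseteq S_i'$ for all $i$.
\end{theorem}

Applying this in both directions with $P'=P$ and $Q'=Q$ shows that the gradation is unique. By Lemma~\ref{lem:bij}, this completes the proof of Theorem~\ref{thm:A}.

\begin{proof}
The statement is invariant under exchanging the two gradations and reversing both. This is what ``by symmetry'' means below. We write $C_i'$ and $r_i'$ for the objects associated with the second gradation.

We use induction on $k$. The case $k=2$ is the monotonicity of $\dom$. Let $k\ge3$. Then $(R_i',S_i')_{0<i<k-1}$ is a $(k-1)$-gradation between $P'$ and $S_{k-1}'$, and $(R_{i+1},S_{i+1})_{0<i<k-1}$ is one between $R_1$ and $Q$. Both pairs are separated by Lemma~\ref{lem:sep}. Also $P'\subseteq R_1$ and $Q\subseteq S_{k-1}'$. The induction hypothesis gives
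\begin{equation}\label{eq:inter}
R_{i-1}'\subseteq R_i,\qquad S_i\subseteq S_{i-1}'\qquad(1\le i\le k).
\end{equation}

Let $\sigma=\min\{d(P,Q),d(P',Q')\}/k$. For real $t$ and $0<i<k$ put
\begin{align*}
u_i(t)&=\sup\{d(x',R_i):x'\in C_i',\ r_i'(x')<t\},\\
v_i(t)&=\sup\{d(x,S_i'):x\in C_i,\ r_i(x)<t\},
\end{align*}
where $\sup\emptyset=0$. Put $u_0(t)=0$, and let $M(t)$ be the largest of all these numbers. For $t>0$ we have $M(t)\le t$, by \eqref{eq:inter}. For $t\le\sigma$ we have $M(t)=0$, by Lemma~\ref{lem:sep}. The symmetry exchanges $u_i$ and $v_{k-i}$.

\medskip\noindent\textbf{Claim.}
\emph{For every $T>\sigma$ there is $\alpha>0$ such that, for all $t\le T$, $M(t-\alpha)=0$ implies $M(t)=0$.}
\medskip

The Claim implies the theorem. Indeed, it gives $M\equiv0$, so $C_i\subseteq S_i'$ for $0<i<k$. This also holds for $i=k$. We have $R_0'\subseteq R_0$. Suppose that $R_{i-1}'\subseteq R_{i-1}$, where $0<i<k$, and let $x\in R_i'$. Then $x\in R_{i+1}$ by \eqref{eq:inter}, so by \eqref{eq:cross}
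\[
d(x,R_{i-1})\le d(x,R_{i-1}')\le d(x,S_{i+1}')\le d(x,C_{i+1})=d(x,S_{i+1}).
\]
Thus $x\in R_i$. Hence $R_i'\subseteq R_i$ for all $i$, and by symmetry $S_i\subseteq S_i'$.

It remains to prove the Claim. Take $\kappa$ from Lemma~\ref{lem:cone} for $\sigma,T$, and take $L$ for the range $[\sigma/2,T]$. The constants in $O(\cdot)$, and all smallness requirements on $\alpha$, will depend only on $k,\sigma,T,\kappa,L$. Assume that $t\le T$ and $M(t-\alpha)=0$. Write $u_i=u_i(t)$ and $M=M(t)$.

\medskip\noindent\emph{Step 1: four points.}
Let $0<i<k$ and $x'\in C_i'\setminus R_i$, with $\rho:=r_i'(x')<t$. Let $0<\tau\le\alpha$ satisfy $\rho+2\tau<t$. (The parameter $\tau$ is needed only because nearest points may not exist.) Choose $z\in C_{i-1}'$ with $\rho\le|x'z|\le\rho+\tau$. By \eqref{eq:inter}, $z\in R_i$, so a segment $[z,x']$ contains a point $x\in C_i$. Choose $y\in C_{i+1}$ with $r_i(x)\le|xy|\le r_i(x)+\tau$. Put
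\[
\delta=|xx'|\ge d(x',R_i)>0,\qquad e_-=d(z,R_{i-1}),\qquad e_+=d(y,S_{i+1}').
\]
Since $r_i(x)=d(x,R_{i-1})$ and $\rho=d(x',S_{i+1}')$, we have
\begin{equation}\label{eq:two}
|xy|\le|xz|+e_-+\tau,\qquad |xz|+\delta=|x'z|\le|x'y|+e_++\tau .
\end{equation}

If $e_->0$, then $i>1$ because $P'\subseteq P$, and $M(t-\alpha)=0$ forces
\begin{equation}\label{eq:zbad}
t-\alpha\le r_{i-1}'(z)=d(z,C_i')\le|x'z|<t .
\end{equation}
So $e_-\le u_{i-1}$ in any case.

If $\delta\le e_-$, then $\delta\le u_{i-1}$. We call this the \emph{trivial case}. Outside the trivial case, \eqref{eq:two} gives
\begin{equation}\label{eq:short}
|xy|<t-(\delta-e_-)<t .
\end{equation}
If in addition $e_+>0$, then $i<k-1$ because $Q\subseteq Q'$, and as before
\begin{equation}\label{eq:ybad}
t-\alpha\le r_{i+1}(y)=d(y,C_i)\le|xy|<t .
\end{equation}
So $e_+\le M$ outside the trivial case.

\medskip\noindent\emph{Step 2: all errors are $O(\alpha)$.}
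Suppose that we are not in the trivial case. If $e_+>0$, then \eqref{eq:short} and \eqref{eq:ybad} give $\delta\le e_-+\alpha$. If $e_+=0$, then $y\in S_{i+1}'$, so $|yz|\ge\sigma$. Lemma~\ref{lem:cone}, with $p=x'$, $m=x$, $Y=\{y\}$ and $\eta=\tau$, gives $|xy|\ge|xz|+\kappa\delta-\tau$. Together with \eqref{eq:two} this yields
\begin{equation}\label{eq:ygood}
\kappa\delta\le e_-+2\tau\qquad\text{if }e_+=0 .
\end{equation}
So in every case, including the trivial one, $\delta\le(u_{i-1}+2\alpha)/\kappa$. Taking the supremum over $x'$ gives $u_i\le(u_{i-1}+2\alpha)/\kappa$. Since $u_0=0$, all $u_i$ are $O(\alpha)$. By symmetry, $M=O(\alpha)$.

In Steps 3 and 4 we exclude the trivial case. Then $\delta$, $e_-$ and $e_+$ are $O(\alpha)$. By \eqref{eq:two}, each of $|xz|$, $|xy|$ and $r_i(x)$ equals $\rho+O(\alpha)$. Since $\rho\ge\sigma$, for small $\alpha$ both $|xz|$ and $|xy|$ lie in $[\sigma/2,t)$.

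\medskip\noindent\emph{Step 3: propagation of errors.}
Let $\theta$ be the angle between $[x,z]\subseteq[x',z]$ and a fixed segment $[x,y]$. By (H1) and (H3), $|x'y|\le|xy|+\delta\cos\theta+L\delta^2$. Combining this with the two inequalities \eqref{eq:two}, we obtain
\begin{equation}\label{eq:prop}
(1-\cos\theta-L\delta)\,\delta\le e_-+e_++2\tau .
\end{equation}

\medskip\noindent\emph{Step 4: the angle.}
We show that
\begin{align}
-\cos\theta&\ge\kappa/2-O(\sqrt\alpha)&&\text{if exactly one of $e_-,e_+$ is positive,}\label{eq:obtuse}\\
-\cos\theta&\ge1-O(\sqrt\alpha)&&\text{if both are positive.}\label{eq:straight}
\end{align}
Put $h=\sqrt\alpha$; we may assume $h<\sigma/2$.

Suppose that $e_-=0<e_+$. Then $z\in R_{i-1}$, so $d(z,S_{i+1})\ge\sigma$. Also $d(x,S_{i+1})=r_i(x)\ge|xz|-O(\alpha)$. Let $m\in[x,z]$ with $|xm|=h$, and let $g=d(\cdot,S_{i+1})-d(\cdot,R_{i-1})$. Lemma~\ref{lem:cone} gives $g(m)\ge\kappa h-O(\alpha)>0$. So $m\in R_i$, and a segment $[m,y]$ meets $C_i$. The function $g$ is $2$-Lipschitz and vanishes on $C_i$. Hence, by \eqref{eq:ybad},
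\[
|my|\ge g(m)/2+d(y,C_i)\ge|xy|+\kappa h/2-O(\alpha).
\]
By (H3), $|my|\le|xy|-h\cos\theta+L\alpha$. This gives \eqref{eq:obtuse}.

Suppose that $e_+=0<e_-$. Then $y\in S_{i+1}'$, so $d(y,R_{i-1}')\ge\sigma$. Also $d(x,R_{i-1}')\ge\rho-\delta\ge|xy|-O(\alpha)$. Now let $m\in[x,y]$ with $|xm|=h$, and let $g'=d(\cdot,R_{i-1}')-d(\cdot,S_{i+1}')$. Lemma~\ref{lem:cone} gives $g'(m)\ge\kappa h-O(\alpha)>0$. So $m\in S_i'$, and a segment $[m,z]$ meets $C_i'$. By \eqref{eq:zbad},
\[
|mz|\ge g'(m)/2+d(z,C_i')\ge|xz|+\kappa h/2-O(\alpha).
\]
Again (H3) gives \eqref{eq:obtuse}.

Suppose that $e_->0$ and $e_+>0$. Since $z\in R_i$ and $y\in S_i$, a segment $[z,y]$ contains a point $c\in C_i$. By \eqref{eq:ybad}, $|cy|\ge t-\alpha$. If $r_i(c)<t-\alpha$, then $c\in S_i'$ because $M(t-\alpha)=0$. In that case $|cz|\ge d(z,C_i')\ge t-\alpha$, by \eqref{eq:cross} and \eqref{eq:zbad}. If $r_i(c)\ge t-\alpha$, then $|cz|\ge d(c,R_{i-1})-e_-\ge t-O(\alpha)$. In both cases
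\[
|zy|\ge2t-O(\alpha)\ge|xz|+|xy|-O(\alpha).
\]
For $m\in[x,z]$ with $|xm|=h$ we get $|my|\ge|zy|-|mz|\ge|xy|+h-O(\alpha)$. Now (H3) gives \eqref{eq:straight}.

\medskip\noindent\emph{Step 5: a maximum principle.}
Define $\mu_0=(1+\kappa/4)^{-1}$ and $\mu_i=(\mu_{i-1}+1)/(2-\beta)$. For $\beta=0$ we have $\mu_0<\mu_1<\dots<\mu_{k-1}<1$. Fix $\beta\in(0,1)$, depending only on $k$ and $\kappa$, so that these inequalities still hold.

Take $\alpha$ so small that the coefficient $1-\cos\theta-L\delta$ in \eqref{eq:prop} is at least $1+\kappa/4$ in case \eqref{eq:obtuse}, and at least $2-\beta$ in case \eqref{eq:straight}. The case $e_-=e_+=0$ is covered by \eqref{eq:ygood}. So in all cases, including the trivial one,
\[
d(x',R_i)\le\max\Bigl\{u_{i-1},\ \mu_0M,\ \frac{u_{i-1}+M}{2-\beta}\Bigr\}+\frac{2\tau}{\kappa}.
\]
Let $\tau\to0$ and take the supremum over $x'$. Starting from $u_0=0$, induction on $i$ gives $u_i\le\mu_iM$. By symmetry, $v_{k-i}(t)\le\mu_iM$. Hence $M\le\mu_{k-1}M$, and $M=0$. This proves the Claim.
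\end{proof}

Uniqueness implies continuous dependence on the sites, which we need below.

\begin{lemma}\label{lem:cont}
In Euclidean $\R^d$, let $(P^n,Q^n)$ and $(P,Q)$ be pairs of separated sites with $P^n\to P$ and $Q^n\to Q$ in the Hausdorff distance. Then their $k$-gradations satisfy $d(\cdot,R_i^n)\to d(\cdot,R_i)$ and $d(\cdot,S_i^n)\to d(\cdot,S_i)$ locally uniformly.
\end{lemma}

\begin{proof}
These functions are $1$-Lipschitz and locally uniformly bounded. So every subsequence has a further subsequence along which they all converge locally uniformly. By compactness of balls, the limits are the distance functions of their zero sets $R_i^*$ and $S_i^*$. Clearly $R_0^*=P$ and $S_k^*=Q$. By uniqueness, it suffices to show that these sets form a gradation.

Let $0<i<k$. Lemma~\ref{lem:sep} gives $d(R_{i-1}^*,S_{i+1}^*)\ge d(P,Q)/k$ in the limit. For $g=d(\cdot,S_{i+1}^*)-d(\cdot,R_{i-1}^*)$, local uniform convergence gives $\{g>0\}\subseteq R_i^*\subseteq\{g\ge0\}$. By Lemma~\ref{lem:cone}, every zero of $g$ is a limit of points where $g>0$: move towards a nearest point of $R_{i-1}^*$. As $R_i^*$ is closed, $R_i^*=\{g\ge0\}$. In the same way $S_i^*=\{g\le0\}$.
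\end{proof}

\section{The counterexample}

We now prove Theorem~\ref{thm:B}. It suffices to treat the Euclidean plane, because taking the product of all sets with $\R^{d-2}$ preserves $k$-sectors. Fix $k\ge3$. By Lemma~\ref{lem:bij}, we need sites with two different $k$-gradations.

The plan is as follows. Tiny finite groups of site points emit thin needles, which belong alternately to $R_j$ and to $S_{j+1}$ for a fixed $j$. The needles are arranged along an infinite zigzag. If needle $n+1$ is long, then needle $n$ is short; if needle $n+1$ is short, then needle $n$ has room to be long. So either the even needles or the odd needles can be the long ones.

\subsection{Clusters}

Let $\Delta$ be a closed disc and $0\le l<k$. A \emph{cluster of type $l$ in $\Delta$} is a pair of disjoint nonempty finite sets whose unique $k$-gradation satisfies $R_l\cup S_{l+1}\subseteq\interior\Delta$. Exchanging the two sets turns type $l$ into type $k-1-l$.

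\begin{lemma}\label{lem:cluster}
Every disc contains clusters of all types $0,\dots,k-1$.
\end{lemma}

\begin{proof}
By similarity it suffices to treat the disc of radius $3$ about $0\in\mathbb C$. Fix $l$. Let $N=7(k+1)$. For $s\in[\frac12,2]$ consider the gradation between
\[
P_s=\{z\in\mathbb C:z^N=s^N\}\quad\text{and}\quad Q=\{z\in\mathbb C:z^N=-1\}.
\]
By uniqueness it is invariant under rotation by $2\pi/N$. Let $\Gamma_\rho$ be the circle of radius $\rho$ about $0$. We make two observations.

First, suppose that $\Gamma_\rho$ meets both $R_l$ and $S_{l+1}$. By invariance it contains points $p\in R_l$ and $q\in S_{l+1}$ with $|pq|\le\pi\rho/N$. By Lemma~\ref{lem:sep}, both $d(p,P_s)$ and $d(p,Q)$ are at most $(k+1)|pq|<\rho/2$. Hence
\begin{equation}\label{eq:circle}
|\rho-s|<\rho/2\quad\text{and}\quad|\rho-1|<\rho/2 .
\end{equation}

Second, for $0<i<k$, the segment from a point of $R_i$ to a nearest point of $R_{i-1}$ lies in $R_i$, by the triangle inequality. So every point of $R_l$ is joined to $P_s$ by a path in $R_l$. Thus, if $\rho>s$ and $R_l$ misses $\Gamma_\rho$, then $R_l$ lies strictly inside $\Gamma_\rho$. The same holds for $S_{l+1}$ if $\rho>1$.

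Let $E$ be the set of $s\in[\frac12,2]$ for which $R_l$ meets $\Gamma_3$, and let $E'$ be the set for which $S_{l+1}$ does. Both sets are closed by Lemma~\ref{lem:cont}, and they are disjoint by \eqref{eq:circle}. For $s=\frac12$, the circle $\Gamma_1$ meets $Q\subseteq S_{l+1}$, so by \eqref{eq:circle} it misses $R_l$. Hence $\frac12\notin E$. For $s=2$, the circle $\Gamma_2$ meets $P_s\subseteq R_l$, so by \eqref{eq:circle} it misses $S_{l+1}$. Hence $2\notin E'$. Since $[\frac12,2]$ is connected, some $s$ lies in neither $E$ nor $E'$. By the second observation, this $s$ gives a cluster of type $l$.
\end{proof}

\subsection{The zigzag}

All indices $n,m$ below are at least a large constant $n_0$. Put
\[
\phi_n=\frac\pi4-\frac2n,\qquad w_n=\bigl(\cos\phi_n,\,(-1)^n\sin\phi_n\bigr),\qquad x_{n_0}=0,\qquad x_{n+1}=x_n+\frac{w_n}{n}.
\]
The first coordinate of $x_n$ tends to infinity. The base, short tip and long tip of needle $n$ are
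\[
z_n=x_n+n^{-1}w_{n+1},\qquad a_n=x_n+n^{-3}w_{n+1},\qquad b_n=x_n-n^{-3}w_{n+1}.
\]
Let $I_n=[a_n,z_n]$ and $\ell_n=|b_nz_n|=n^{-1}+n^{-3}$.

\begin{lemma}\label{lem:zigzag}
If $n_0$ is large enough, then for all $n\ge n_0$:
\begin{enumerate}
\item[(i)] $|a_nb_{n+1}|<|a_nz_n|$, and consequently $|b_nb_{n+1}|<\ell_n$;
\item[(ii)] $d(b_n,I_m)>\ell_n$ for all $m\ne n$.
\end{enumerate}
\end{lemma}

\begin{proof}
All inner products $\langle w_n,w_m\rangle$ are nonnegative, and
\[
\langle w_n,w_{n+1}\rangle=\sin\Bigl(\frac2n+\frac2{n+1}\Bigr)=\frac4n+O(n^{-2}),\qquad\langle w_n,w_{n+2}\rangle=1-O(n^{-4}).
\]
Since $(n+1)^{-3}=n^{-3}-3n^{-4}+O(n^{-5})$, the vector $\xi_n=n^{-3}w_{n+1}+(n+1)^{-3}w_{n+2}$ satisfies
\[
\langle\xi_n,w_n\rangle=n^{-3}+n^{-4}+O(n^{-5}).
\]

(i) We have $b_{n+1}-a_n=n^{-1}w_n-\xi_n$. Therefore
\[
|a_nb_{n+1}|\le n^{-1}-\langle\xi_n,w_n\rangle+\tfrac n2\|\xi_n\|^2=n^{-1}-n^{-3}-n^{-4}+O(n^{-5})<n^{-1}-n^{-3}=|a_nz_n|.
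\]
The second assertion follows by the triangle inequality, since $a_n\in[b_n,z_n]$.

(ii) Let $p=x_m+sw_{m+1}\in I_m$, where $m^{-3}\le s\le m^{-1}$. If $m=n+1$, then
\[
|pb_n|\ge\langle p-b_n,w_n\rangle\ge n^{-1}+\langle\xi_n,w_n\rangle>\ell_n .
\]
In the remaining cases it suffices to show that $|px_n|>n^{-1}+2n^{-3}$. For large $n_0$ this follows from the estimates below.
\begin{itemize}
\item If $m\ge n+2$, then $p-x_n$ is $w_n/n+w_{n+1}/(n+1)$ plus a nonnegative combination of the vectors $w_i$. So $|px_n|^2\ge n^{-2}+(n+1)^{-2}$.
\item If $m=n-1$, then $x_n-p=w_{n-1}/(n-1)-sw_n$. Its component orthogonal to $w_n$ has length $(1-O(n^{-2}))/(n-1)=n^{-1}+n^{-2}+O(n^{-3})$.
\item If $m\le n-2$, then
\[
\langle x_n-p,w_m\rangle\ge\frac1m+\Bigl(\frac1{m+1}-s\Bigr)\langle w_{m+1},w_m\rangle\ge\frac1{m+1}\ge\frac1{n-1}.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{The sites}

Let $D_n\supseteq I_n$ be the closed disc with centre $b_n$ and radius $\ell_n$. These discs tend to infinity, and $D_n\cap I_m=\emptyset$ for $m\ne n$. So we can choose $0<\varepsilon_n<1/n$ with $d(D_n,I_m)>\varepsilon_n+\varepsilon_m$ for all $m\ne n$. Let $U_n$ be the open $\varepsilon_n$-neighbourhood of $I_n$. The sets $U_n$ are pairwise disjoint, they tend to infinity, and
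\begin{equation}\label{eq:far}
d(b_n,U_m)\ge\ell_n+\varepsilon_n\qquad(m\ne n).
\end{equation}

Let $\nu_n$ be a unit vector orthogonal to $w_{n+1}$. For $0<\eta_n<\varepsilon_n$ and $\zeta\ge0$ define
\begin{align*}
Z_n&=\{z_n+\eta_n\nu_n,\ z_n-\eta_n\nu_n,\ z_n+\eta_nw_{n+1}\}\subseteq U_n\setminus D_n,\\
W_n(\zeta)&=\{p:|pz_n|\le d(p,Z_n\cup\{b_{n+1}\})+2\zeta\}.
\end{align*}
A point $p=z_n-sw_{n+1}+t\nu_n$ of $W_n(0)$ has $|t|\le\eta_n/2$ and $s\ge-\eta_n/2$. The affine function $p\mapsto|pz_n|^2-|pb_{n+1}|^2$ is negative at $z_n$ and positive at $a_n$, by Lemma~\ref{lem:zigzag}(i). So for small $\eta_n$ it is positive whenever $s\ge|a_nz_n|$ and $|t|\le\eta_n/2$. Fix such an $\eta_n$. Then $W_n(0)\subseteq U_n$.

For small $\zeta>0$ the set $W_n(\zeta)$ still misses the compact set $\partial U_n$. It is star-shaped about $z_n$ by the triangle inequality, so it lies in $U_n$. We can therefore fix $0<\zeta_n<\varepsilon_n$ so small that:
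\begin{enumerate}
\item[(Z1)] $W_n(\zeta_n)\subseteq U_n$;
\item[(Z2)] the four closed discs of radius $2^{k+2}\zeta_n$ centred at the points of $\{z_n\}\cup Z_n$ are pairwise disjoint and lie in $U_n$;
\item[(Z3)] $d(b_n,Z_n)>\ell_n+2\zeta_n$ and $|b_nb_{n+1}|<\ell_n-\zeta_n$.
\end{enumerate}

Fix any $j$ with $1\le j\le k-2$. For each $n$, use Lemma~\ref{lem:cluster} to place
\begin{itemize}
\item a cluster of type $j$ in the disc of radius $\zeta_n$ about each point of $Z_n$;
\item a cluster $G_n$ in the disc of radius $\zeta_n$ about $z_n$, of type $j-1$ if $n$ is even and of type $j+1$ if $n$ is odd.
\end{itemize}
For each of these clusters $G=(P^G,Q^G)$, let $\Delta_G$ be its disc and let $(R_i^G,S_i^G)_i$ be its own gradation. Define
\[
P=\bigcup_GP^G,\qquad Q=\bigcup_GQ^G .
\]
These sets are disjoint and have finitely many points in each bounded region. In particular they are closed.

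\subsection{Two gradations}

\begin{prop}\label{prop:even}
There is a $k$-gradation between $P$ and $Q$ such that $b_n\in R_j$ and $b_{n+1}\notin S_{j+1}$ for every even $n$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:barrier}. For $0\le i<k$ put $A_i^G=R_i^G\cap\Delta_G$, and define
\[
A_i=\bigcup_GA_i^G\quad(i\ne j),\qquad A_j=\bigcup_GA_j^G\ \cup\ \{b_n:n\text{ even}\}.
\]
Then $A_0=P\subseteq A_i$. Let $B_i$ be as in Lemma~\ref{lem:barrier}. Define also $B_k^G=Q^G$ and $B_i^G=\dom(B_{i+1}^G,A_{i-1})$. Distances to the closed set $B_{i+1}$ are attained, so downward induction gives $B_i=\bigcup_GB_i^G$.

\medskip\noindent\emph{Step 1: comparison with a single cluster.}
For every $G$ and $0<i<k$ we have
\begin{equation}\label{eq:local}
d(x,A_{i-1}^G)=d(x,R_{i-1}^G)\ \text{ for }x\in\Delta_G,\qquad\dom(S_{i+1}^G,A_{i-1}^G)\subseteq S_i^G .
\end{equation}
To see this, let $l$ be the type of $G$. If $i-1\le l$, then $A_{i-1}^G=R_{i-1}^G$ and both statements are clear. If $i-1>l$, then $R_{i-1}^G$ contains the complement of $S_{l+1}^G$. So $\partial\Delta_G\subseteq A_{i-1}^G$, which gives the first statement. Since also $S_{i+1}^G\subseteq\interior\Delta_G$, no point outside $\Delta_G$ belongs to $\dom(S_{i+1}^G,A_{i-1}^G)$. The second statement then follows from the first.

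From \eqref{eq:local} and downward induction we get
\begin{equation}\label{eq:BS}
B_i^G\subseteq S_i^G\qquad(1\le i\le k).
\end{equation}

\medskip\noindent\emph{Step 2: the barrier condition on the discs.}
Let $x\in\Delta_G$, let $\lambda$ be the diameter of $\Delta_G$, and let $H\ne G$ be another cluster. If $0<i<k$ and $y\in B_i^H$, then $d(y,B_{i+1}^H)\le d(y,P^G)\le|xy|+\lambda$. Hence
\[
d(x,B_{i+1}^H)+\lambda\le2\bigl(d(x,B_i^H)+\lambda\bigr).
\]
By (Z2), $d(x,B_k^H)\ge2^k\lambda$. It follows that $d(x,B_i^H)\ge\lambda$ for $1\le i\le k$.

Now let $x\in A_i^G$ with $0<i<k$. By \eqref{eq:local}, \eqref{eq:BS} and the bound just proved,
\[
d(x,A_{i-1})\le d(x,R_{i-1}^G)\le\min\{\lambda,\,d(x,S_{i+1}^G)\}\le d(x,B_{i+1}).
\]
So $A_i^G\subseteq\dom(A_{i-1},B_{i+1})$.

\medskip\noindent\emph{Step 3: the barrier condition at the tips.}
Let $n$ be even and $G=G_n$. Since $G$ has type $j-1$, we have $R_{j-1}^G=A_{j-1}^G\subseteq\Delta_G$. So $\rho:=d(b_n,R_{j-1}^G)$ satisfies
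\[
d(b_n,A_{j-1})\le\rho,\qquad\ell_n-\zeta_n\le\rho\le\ell_n+\zeta_n .
\]
We show that $d(b_n,B_{j+1}^H)\ge\rho$ for every cluster $H$.
\begin{itemize}
\item Let $H=G$. The point $b_n$ lies outside $\Delta_G\supseteq S_j^G$, so it lies in $R_j^G$. Thus $d(b_n,S_{j+1}^G)\ge\rho$, and \eqref{eq:BS} applies.
\item Let $H\ne G$ have type $j-1$ or $j$. Then $B_{j+1}^H\subseteq S_{j+1}^H\subseteq\Delta_H$. By \eqref{eq:far} or (Z3), $d(b_n,\Delta_H)\ge\ell_n+\zeta_n$.
\item Let $H=G_m$ with $m$ odd, so that $H$ has type $j+1$. Then $B_{j+2}^H\subseteq S_{j+2}^H\subseteq\Delta_H$. The set $A_j$ contains $b_{m+1}$, and it contains a point within $\zeta_m$ of each point of $Z_m$. So every $p\in B_{j+1}^H=\dom(B_{j+2}^H,A_j)$ satisfies
\[
|pz_m|-\zeta_m\le d(p,A_j)\le d(p,Z_m\cup\{b_{m+1}\})+\zeta_m .
\]
Thus $B_{j+1}^H\subseteq W_m(\zeta_m)\subseteq U_m$ by (Z1), and \eqref{eq:far} applies.
\end{itemize}
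Hence $d(b_n,B_{j+1})\ge\rho$, and $b_n\in\dom(A_{j-1},B_{j+1})$. Moreover $|b_nb_{n+1}|<\rho$ by (Z3), so $b_{n+1}\notin B_{j+1}$.

\medskip
By Steps 2 and 3, Lemma~\ref{lem:barrier} gives a gradation with $R_j\supseteq A_j$ and $S_{j+1}\subseteq B_{j+1}$. It has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Exchange $P$ and $Q$, and put $j'=k-1-j$, so that $1\le j'\le k-2$. The clusters at the points of $Z_n$ now have type $j'$. The cluster $G_n$ has type $j'-1$ for odd $n$ and type $j'+1$ for even $n$. This is the same construction with $j'$ in place of $j$ and the two parities exchanged.

The proof of Proposition~\ref{prop:even} used parity only through the alternation of the types of the $G_n$. So it gives a gradation $(\tilde R_i,\tilde S_i)_i$ between $Q$ and $P$ with $b_m\in\tilde R_{j'}$ for all odd $m$. Its reversal is a gradation between $P$ and $Q$ in which $S_{j+1}=\tilde R_{j'}$ contains $b_m$ for all odd $m$. This gradation differs from the one in Proposition~\ref{prop:even}. By Lemma~\ref{lem:bij}, the sites $P$ and $Q$ have two different $k$-sectors.
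\end{proof}

For $k=3$ and $j=1$, the pair $(R_1,S_2)$ of a gradation satisfies $R_1=\dom(P,S_2)$ and $S_2=\dom(Q,R_1)$. That is, it is a zone diagram of $P$ and $Q$. Our two gradations have different sets $S_2$, so two disjoint closed sites in the Euclidean plane can also have more than one zone diagram.

\end{document}
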